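\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\eps{\varepsilon}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The two-color Ramsey threshold for triangles\\ in linear triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a $3$-partite linear triple system covers all pairs between two parts
of size $n$, and that its blocks are $t$-colored with no monochromatic triangle.
How small can the third part be? Equivalently, if $K_{n,n}$ is split into $t$ graphs,
how few induced matchings can cover them? This Ramsey form of the $(6,3)$-problem goes
back to Birk, Linial and Meshulam. For two colors the answer was known to lie between
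$\Omega(n^{4/3})$ and the bound $O(n^{1.942})$ of Alon, Moitra and Sudakov.

We show that it is $n^{4/3+o(1)}$, and we find the exponent for every $K_{m,n}$.
For $t$ colors we prove the upper bound $n^{1+1/(2t-1)+o(1)}$, improving
$n^{1+O(1/\log t)}$. As a consequence, in a $2$-colored Steiner triple system of order
$v$, any two disjoint sets of $4v^{3/4}$ points have a monochromatic triangle between
them, and the exponent $3/4$ cannot be lowered.
\end{abstract}

\section{Introduction}

\subsection{Tur\'an-type problems}

A triple system is {\em linear} if no two of its blocks share two points. A
{\em triangle} consists of three blocks that meet pairwise, in three distinct points.
By the $(6,3)$-theorem of Ruzsa and Szemer\'edi \cite{RS}, a linear triple system on $n$
points without a triangle has $o(n^2)$ blocks. This is the first case of the conjecture
of Brown, Erd\H{o}s and S\'os \cite{BES}.

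Take a linear triple system with parts $X,Y,Z$, and for each block $xyz$ write the
{\em label} $z$ on the edge $xy$. We get a bipartite graph whose labeling is
{\em proper}: edges with a common endpoint have different labels. (The word color is
reserved for Ramsey colorings.) The triangles of the system correspond to the paths with
labels $aba$. So the system has no triangle exactly when the edges of each label form an
induced matching. In this language the $(6,3)$-theorem is the induced matching lemma: a
dense graph on $n$ vertices, properly labeled with $O(n)$ labels, contains $aba$.

Gy\'arf\'as and S\'ark\"ozy \cite{GS} extended the lemma to all {\em $s$-patterns}. These
are the properly labeled forests whose label classes can be listed as $M^1,\dots,M^s$ so
that each edge of $M^i$ has an endpoint outside $M^{i+1}\cup\dots\cup M^s$. They used
this to find monochromatic configurations in colored Steiner triple systems, a subject
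begun in \cite{GGY}.

Density results of this kind fail as soon as the number of labels is a little larger.
Alon, Moitra and Sudakov \cite{AMS} constructed graphs with $(1-o(1))\binom n2$ edges that
are unions of $n^{1+o(1)}$ induced matchings.

\subsection{Ramsey-type problems}

The Ramsey version is more robust, since now every pair has to be covered. Let
$N_t(m,n)$ be the least $N$ such that the edges of $K_{m,n}$ can be colored with $t$
colors and partitioned into $N$ monochromatic matchings, each of them induced in the
graph of its own color. Up to a factor of $t$, which comes from splitting each label
according to color, this is the least size of $Z$ in a linear triple system with parts
$X,Y,Z$, $|X|=m$, $|Y|=n$, that covers all pairs in $X\times Y$ and has a $t$-coloring
without a monochromatic triangle. Clearly $N_t(m,n)$ is nondecreasing in $m$ and $n$,
and it is at least $\max\{m,n\}$.

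The problem was introduced by Birk, Linial and Meshulam \cite{BLM}. For them $N_t(n,n)$
is the number of rounds needed on a shared directional multichannel with $t$ receivers
per station. It also arises in number-on-the-forehead communication \cite{LPS,AS}.
The following lower bound is not new. It comes from the usual focusing argument, see
\cite{GrS,AMS,LPS}, and we repeat the short proof in Section \ref{rest}.

\begin{proposition}\label{lower}
If $N=N_t(m,n)$ then $mn\le 5N^{2-2^{1-t}}$. In particular,
$N_t(n,n)=\Omega(n^{1+1/(2^t-1)})$.
\end{proposition}

The best upper bounds we know of are those of Alon, Moitra and Sudakov \cite{AMS}. They
proved that $N_2(n,n)=O(n^{1.942})$, which was the first polynomial saving, and that
$N_t(n,n)=O(n^{1+\eps})$ for some $t=2^{O(1/\eps)}$ (see also \cite{LPS}). Our main
result is the following.

\begin{theorem}\label{main}
For every $t\ge2$ and $\eps>0$ there is an $n_0$ such that for all $n\ge n_0$ and
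$m\le n$,
$$N_t(m,n)\le n^{\eps}\max\bigl\{n,\ (mn)^{t/(2t-1)}\bigr\}.$$
In particular, $N_t(n,n)\le n^{1+1/(2t-1)+o(1)}$.
\end{theorem}

Thus about $1/(2\eps)$ colors are enough for $n^{1+\eps}$ labels, in place of
$2^{O(1/\eps)}$. For $t=2$ the bounds of Proposition \ref{lower} and Theorem \ref{main}
meet, whatever the sizes of the two sides.

\begin{corollary}\label{two}
Uniformly in $m\le n$ we have $N_2(m,n)=n^{o(1)}\max\{n,(mn)^{2/3}\}$. In particular,
$$N_2(n,n)=n^{4/3+o(1)}\qquad\text{and}\qquad
N_2(\lfloor\sqrt n\rfloor,n)=n^{1+o(1)}.$$
\end{corollary}

This gives a sharp local Ramsey theorem for Steiner triple systems. An STS$(v)$ is a
linear triple system on $v$ points that covers every pair. For disjoint sets of points
$X$ and $Y$, we say that a triangle lies {\em between} $X$ and $Y$ if each of its blocks
meets both sets.

\begin{corollary}\label{sts}
\begin{itemize}
\item[{\rm(i)}] In any $2$-coloring of the blocks of any {\rm STS}$(v)$ there is a
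monochromatic triangle between any two disjoint sets $X,Y$ with $|X||Y|\ge15v^{3/2}$.
\item[{\rm(ii)}] Let $t\ge2$ and $0<\eps<1/2$. For every large $v\equiv1,3\pmod 6$ there is
a $t$-colored {\rm STS}$(v)$ with two disjoint sets, each of at least $v^{1-1/(2t)-\eps}$
points, that have no monochromatic triangle between them.
\end{itemize}
\end{corollary}

Focusing also shows that the Ramsey form of the pattern theorem of \cite{GS} holds with
polynomially more labels, and without the Regularity Lemma.

\begin{proposition}\label{pattern}
Let $H$ be an $s$-pattern, let $K=t(s-1)+1$, and let $0<\eps<1/(2^K-1)$. If $n$ is large
and $K_{n,n}$ is properly labeled with at most $n^{1+\eps}$ labels, then every
$t$-coloring of its edges contains a monochromatic copy of $H$.
\end{proposition}

By Theorem \ref{main}, when $H$ contains $aba$ the conclusion is false for every
$\eps>1/(2t-1)$.

We do not determine the exponent for $t\ge3$. For three colors our bounds on $N_3(n,n)$
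are $\Omega(n^{8/7})$ and $n^{6/5+o(1)}$. Nor do we settle two problems emphasized in
\cite{GS}, the $(7,4)$-problem and the question whether the sail is $t$-Ramsey for every
$t$. Both concern a linear number of labels, and our construction needs more.

Here is the idea for two colors. Vertices are integer vectors. Call an edge $xy$
{\em on} if a signed inner product of $x$ and $y$ is far from zero, and {\em off}
otherwise. The off edges can be grouped into large matchings in which all cross pairs
are on. This part follows the geometric construction of \cite{AMS}, which builds on work
of Fox and Loh \cite{FL}. The difficulty is to do the same for the on edges. The new
point is that the signs are not fixed: they are chosen by a {\em selector}, a second list
of inner products, taken along other pairs of coordinates. In the matchings of off edges
the selector does not move. In the matchings of on edges we move it, by the identity
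behind Behrend's construction \cite{Be}, to a value for which the signed inner product is
small. More colors are handled by a chain of such switches. There we argue at the
outermost level where two vectors differ, a familiar device used for example in
\cite{KSW}.

Section \ref{tools} contains three simple lemmas. Theorem \ref{main} is proved in Section
\ref{construction}, and the remaining statements in Section \ref{rest}.

\section{Tools}\label{tools}

We write $[M]=\{1,\dots,M\}$, and $u\circ v$ for the coordinatewise product of two
vectors. A vector of length $p\ell$ is cut into $p$ {\em groups} of $\ell$ consecutive
coordinates, and $u^{(g)}$ denotes its $g$-th group. We will use the identity
\begin{equation}\label{sphere}
\ip{u}{u-v}=\tfrac12\|u-v\|^2\qquad\text{whenever }\|u\|=\|v\|.
\end{equation}

\begin{lemma}\label{code}
The set $[M]^{p\ell}$ can be partitioned into at most $2^{p\ell}M^{w\ell}$ classes so that
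two distinct vectors of the same class differ in more than $w\ell$ coordinates, and hence
in more than $w$ groups.
\end{lemma}

\noindent{\bf Proof.} A vector within Hamming distance $w\ell$ of $u$ is determined by the
set of coordinates where it differs from $u$ and by its entries there. So there are at
most $2^{p\ell}M^{w\ell}$ such vectors, counting $u$ itself. Assign the classes greedily.
\qed

\medskip
The next lemma is a standard property of nearly orthogonal vectors.

\begin{lemma}\label{signs}
Let $R,M$ be positive integers, let $\ell$ be sufficiently large, let $D\le R\ell$, and let
$\cE$ be a set with $|\cE|\le\ell^R$. There are vectors $\sigma^e\in\{-1,1\}^D$, $e\in\cE$,
with the following property. For every $u\in\mathbb R^D$ whose entries have absolute
value at most $M^2$, fewer than $2R^2M^4$ elements $e\in\cE$ satisfy
$|\ip{\sigma^e}{u}|>\ell$.
\end{lemma}

\noindent{\bf Proof.} Padding $u$ with zeros, we may assume that $D=R\ell$. Put
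$\gamma=\ell/(2RM^4)$ and choose all signs independently at random. By Hoeffding's
inequality, for $e\ne f$ we have $|\ip{\sigma^e}{\sigma^f}|>\gamma$ with probability at most
$2\exp(-\ell/(8R^3M^8))$. There are at most $\ell^{2R}$ pairs, so for large $\ell$ we can
fix a choice in which this never happens.

Suppose that $q\ge1$ elements $e$ satisfy $|\ip{\sigma^e}{u}|>\ell$. Let $S$ be the sum of
the corresponding vectors $\pm\sigma^e$, each taken with the sign that makes its inner
product with $u$ positive. Then
$$q^2\ell^2<\ip{S}{u}^2\le\|u\|^2\|S\|^2\le M^4D(qD+q^2\gamma)
=qR^2M^4\ell^2+\tfrac12q^2\ell^2,$$
so $q<2R^2M^4$. \qed

\begin{lemma}\label{orthant}
Let $c\in\mathbb Z^p$ and $\cL\subset\mathbb Z^p$ with $|\cL|<2^w$. There is an
$s\in\{-1,1\}^p$ such that $c+s\circ\rho\notin\cL$ for every nonnegative vector $\rho$ with
at least $w$ positive entries.
\end{lemma}

\noindent{\bf Proof.} If $e=c+s\circ\rho$ for such a $\rho$, then $e-c$ has at least $w$
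nonzero entries, and $s$ has the same sign as $e-c$ in all of them. So each $e\in\cL$ rules
out at most a $2^{-w}$ fraction of the vectors $s$. \qed

\section{Proof of Theorem \ref{main}}\label{construction}

The theorem follows from the next lemma by rounding.

\begin{lemma}\label{key}
For every $t\ge2$ and $\delta>0$ there are integers $M\ge2$, $r\ge2t/\delta$ and $\ell_0$ such
that for all integers $\ell\ge\ell_0$ and $0\le a,b\le r$,
$$N_t\Bigl(M^{((t-1)a+tb)\ell},\,M^{(ta+(t-1)b)\ell}\Bigr)\le M^{(t(a+b)+\delta r)\ell}.$$
\end{lemma}

\noindent{\bf Proof of Theorem \ref{main} from Lemma \ref{key}.} Apply the lemma with
$\delta=\eps/3$. Put $\nu=\log_Mn$ and $\mu=\max\{\log_Mm,(1-1/t)\nu\}$, and let
$$\alpha=\frac{t\nu-(t-1)\mu}{2t-1},\qquad\beta=\frac{t\mu-(t-1)\nu}{2t-1}.$$
Then $0\le\alpha,\beta\le\nu$, and
$$(t-1)\alpha+t\beta=\mu,\qquad t\alpha+(t-1)\beta=\nu,\qquad
M^{t(\alpha+\beta)}=\max\bigl\{n,(mn)^{t/(2t-1)}\bigr\}.$$
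Take $\ell=\lceil\nu/r\rceil$, $a=\lceil\alpha/\ell\rceil$ and $b=\lceil\beta/\ell\rceil$. Then
$a,b\le r$, and $\ell\ge\ell_0$ if $n$ is large. The two sides in Lemma \ref{key} have at least
$m$ and $n$ vertices, respectively. Hence
$$\log_MN_t(m,n)\le t(\alpha+\beta)+(2t+\delta r)\ell\le t(\alpha+\beta)+2\delta\nu+2\delta r .$$
For large $n$ the last two terms add up to at most $\eps\nu$. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{key}.} We may assume that $a+b\ge1$. First choose $M$ so
that $6^{2t}\le M^{\delta/3}$. Given $r$, put
$$R=2tr,\qquad w=\lceil\log_2(4R^2M^4)\rceil,$$
and note that $w\ge8$. Since $w=O(\log r)$, we can choose $r\ge2t/\delta$ so large that
$2tw\le\delta r/3$. These numbers are now fixed, and $\ell$ is sufficiently large.

\medskip
\noindent{\bf The vertices.} A vertex $x\in X$ is a sequence of $2t-1$ vectors
$x=(x_{1-t},\dots,x_{t-1})$, and a vertex $y\in Y$ is a sequence
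$y=(y_{1-t},\dots,y_{t-1})$, where
$$x_k\in\begin{cases}[M]^{a\ell}&k\ge1,\\ [M]^{b\ell}&k\le0,\end{cases}\qquad\qquad
y_k\in\begin{cases}[M]^{a\ell}&k\ge0,\\ [M]^{b\ell}&k\le-1.\end{cases}$$
So $X$ and $Y$ have the required sizes. Throughout, $k$ ranges over $1-t,\dots,t-1$. We
will pair the vectors in two ways: $x_k$ with $y_k$ for $k\ne0$, and $x_k$ with $y_{k-1}$.
In both cases the lengths agree. Fix partitions of $[M]^{a\ell}$ and $[M]^{b\ell}$ as in Lemma
\ref{code}.

\medskip
\noindent{\bf The coloring.} For $1\le j\le t-1$ define the concatenations
$$P_j(x)=(x_j,x_{1-j}),\qquad Q_j(y)=(y_{j-1},y_{-j}).$$
Each consists of $a+b$ groups. The {\em $j$-th selector} of the edge $xy$ is
$$\tau_j(x,y)=\Bigl(\ip{P_j(x)^{(g)}}{Q_j(y)^{(g)}}\Bigr)_{g=1}^{a+b}.$$
It belongs to the set $\cE=\{0,\dots,M^2\ell\}^{a+b}$, and $|\cE|\le\ell^{4r}\le\ell^R$. Apply Lemma
\ref{signs} to $\cE$ with $D=(t-1)(a+b)\ell$. Cut each $\sigma^e$ into pieces $\sigma^e_k$,
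$k\ne0$, where $\sigma^e_k$ has the length of $x_k$. For $e\in\cE$ put
$$F_j^+(x,y,e)=\sum_{k\ge j}\ip{\sigma^e_k\circ x_k}{y_k},\qquad
F_j^-(x,y,e)=\sum_{k\le-j}\ip{\sigma^e_k\circ x_k}{y_k},$$
and $F_j=F_j^++F_j^-$. We say that {\em switch $j$ is on} at the edge $xy$ if
$$\bigl|F_j\bigl(x,y,\tau_j(x,y)\bigr)\bigr|>2\ell,$$
and that it is {\em off} otherwise. The {\em color} of $xy$ is the largest
$i\in\{0,\dots,t-1\}$ such that switches $1,\dots,i$ are all on at $xy$.

\medskip
\noindent{\bf The labels.} Let
$$\cL_j(x,y)=\bigl\{e\in\cE:\ |F_j^+(x,y,e)|>\ell\ \text{ or }\ |F_j^-(x,y,e)|>\ell\bigr\}.$$
For fixed $x,y,j$, each of $F_j^+$ and $F_j^-$ has the form $\ip{\sigma^e}{u}$, where $u$ does
not depend on $e$ and has entries between $0$ and $M^2$. So Lemma \ref{signs} gives
$|\cL_j(x,y)|<4R^2M^4\le2^w$.

For each $c\in\cE$ and each $\cL\subset\cE$ with $|\cL|<2^w$, fix a vector
$s(c,\cL)\in\{-1,1\}^{a+b}$ as in Lemma \ref{orthant}. If $s\in\{-1,1\}^{a+b}$ and $u$ consists
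of $a+b$ groups, let $s*u$ be the vector whose $g$-th group is $s_gu^{(g)}$.

The {\em label} of an edge $xy$ of color $i$ is the following list of data.
\begin{itemize}
\item[(A)] The color $i$ and the vectors $x_{-i}$ and $y_i$.
\item[(B)] If $i\le t-2$: the selector $c=\tau_{i+1}(x,y)$, and the vectors
$y_k+\sigma^c_k\circ x_k$ for all $|k|>i$.
\item[(C)] For each $1\le j\le i$: the selector $c_j=\tau_j(x,y)$, the set $\cL_j=\cL_j(x,y)$,
and the vector $Q_j(y)+s(c_j,\cL_j)*P_j(x)$.
\item[(D)] For each $k$: the class of $x_k$ in the fixed partition, and the squared norm of
each group of $x_k$.
\end{itemize}

Let us count the labels. The vectors in (A) have $(a+b)\ell$ coordinates, each with $M$
possible values. The vectors in (B) and (C) together have $(t-1)(a+b)\ell$ coordinates,
each with at most $3M$ possible values. The classes in (D) can be chosen in at most
$(2^{r\ell}M^{w\ell})^{2t}$ ways. What remains is a bounded number of selectors, of squared
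norms and of subsets of $\cE$ of bounded size, for which there are $\ell^{O(1)}$
possibilities. By the choice of $M$ and $r$, the number of labels is at most
$$\ell^{O(1)}\bigl(6^rM^w\bigr)^{2t\ell}M^{t(a+b)\ell}\le M^{(t(a+b)+\delta r)\ell}.$$

The label determines the color and all the signs used in (B) and (C). Given the label and
$x$, we recover $y_i$ from (A), the vectors $y_k$ with $|k|>i$ from (B), and
$y_{-i},\dots,y_{i-1}$ from (C). In the same way, the label and $y$ determine $x$. So the edges
with a given label form a monochromatic matching.

It remains to show that this matching is induced in its color. Let $xy$ and $x'y'$ be
distinct edges with the same label, of color $i$. Then $x\ne x'$. We prove that $xy'$ does not
have color $i$, distinguishing two cases.

\medskip
\noindent{\bf Case 1:} $x_k\ne x'_k$ for some $|k|>i$.

Then $i\le t-2$, and switch $i+1$ is off at $xy$. We show that it is on at $xy'$.

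Let $c$ be the selector recorded in (B). The first $a$ entries of $\tau_{i+1}(x,y')$ depend
only on $x_{i+1}$ and $y'_i$. As $y'_i=y_i$ by (A), they agree with those of $\tau_{i+1}(x,y)=c$.
The last $b$ entries depend only on $x_{-i}$ and $y'_{-i-1}$. As $x_{-i}=x'_{-i}$ by (A), they
agree with those of $\tau_{i+1}(x',y')=c$. Therefore $\tau_{i+1}(x,y')=c$.

By (B) we have $y'_k=y_k+\sigma^c_k\circ(x_k-x'_k)$ for all $|k|>i$, and by (D) we have
$\|x_k\|=\|x'_k\|$. So (\ref{sphere}) gives
$$F_{i+1}(x,y',c)=F_{i+1}(x,y,c)+\frac12\sum_{|k|>i}\|x_k-x'_k\|^2 .$$
For some $|k|>i$, the integer vectors $x_k$ and $x'_k$ are distinct and lie in the same class,
so $\|x_k-x'_k\|^2>w\ell\ge8\ell$. Hence $F_{i+1}(x,y',c)>-2\ell+4\ell=2\ell$. Thus switch $i+1$ is on
at $xy'$, and the color of $xy'$ is not $i$.

\medskip
\noindent{\bf Case 2:} $x_k=x'_k$ for all $|k|>i$.

By (B) we also have $y_k=y'_k$ for all $|k|>i$, and by (A) we have $x_{-i}=x'_{-i}$ and
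$y_i=y'_i$. Since $x\ne x'$, there is a $j$ with $1\le j\le i$ and $P_j(x)\ne P_j(x')$. Take the
largest such $j$. We show that switch $j$ is off at $xy'$.

For $j<h\le i$ we have $P_h(x)=P_h(x')$, and then (C) gives $Q_h(y)=Q_h(y')$. Together with
the equalities above, this shows that
$$y'_k=y_k\ \text{ for all }k\ge j,\qquad\qquad x_k=x'_k\ \text{ for all }k\le-j.$$
Consequently, for every $e\in\cE$,
$$F_j(x,y',e)=F_j^+(x,y,e)+F_j^-(x',y',e).$$
By (C), the sets $\cL_j(x,y)$ and $\cL_j(x',y')$ are the same set $\cL_j$. It follows that
\begin{equation}\label{small}
|F_j(x,y',e)|\le2\ell\qquad\text{for all }e\in\cE\setminus\cL_j.
\end{equation}

Now we compute the selector of $xy'$. Put $s=s(c_j,\cL_j)$. By (C),
$$Q_j(y')=Q_j(y)+s*\bigl(P_j(x)-P_j(x')\bigr).$$
By (D), corresponding groups of $P_j(x)$ and $P_j(x')$ have equal norms. Applying
(\ref{sphere}) in each group, we obtain
$$\tau_j(x,y')=c_j+s\circ\rho,\qquad\text{where }\
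\rho_g=\tfrac12\bigl\|P_j(x)^{(g)}-P_j(x')^{(g)}\bigr\|^2 .$$
We have $x_k\ne x'_k$ for $k=j$ or for $k=1-j$, and these two vectors lie in the same class. So
more than $w$ entries of $\rho$ are positive. By the choice of $s$, we get
$\tau_j(x,y')\notin\cL_j$. By (\ref{small}), switch $j$ is off at $xy'$, so the color of $xy'$ is at
most $j-1<i$.

\medskip
The two cases cover all possibilities, so every label class is an induced matching in the
graph of its color. \qed

\section{Proof of Propositions \ref{lower}, \ref{pattern} and Corollaries \ref{two},
\ref{sts}}\label{rest}

Both propositions use the following step. Let $T$ be a matching with $k\ge2$ edges in a
complete bipartite graph with sides $X,Y$. Divide $T$ into parts of $\lfloor k/2\rfloor$ and
$\lceil k/2\rceil$ edges. Let $A$ be the set of endpoints in $X$ of the first part, and $B$ the set
of endpoints in $Y$ of the second part. We call $A\times B$ a {\em window} of $T$. It has at
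least $k^2/5$ edges, and every vertex of $A\cup B$ is matched by $T$ to a vertex outside
$A\cup B$.

\medskip
\noindent{\bf Proof of Proposition \ref{lower}.} We use induction on $t$. For $t=1$ every
induced matching is a single edge, so $mn\le N$. Let $t\ge2$, and let $T$ be a largest one
among the $N$ matchings. It has $k\ge mn/N$ edges, and we may assume that $k\ge2$. As $T$ is
induced in its color, this color is missing from a window of $T$. The window inherits a
partition into at most $N$ induced matchings in $t-1$ colors. By induction
$k^2/5\le5N^{2-2^{2-t}}$, and so $mn\le Nk\le5N^{2-2^{1-t}}$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{two}.} Proposition \ref{lower} gives
$N_2(m,n)\ge(mn/5)^{2/3}$, and trivially $N_2(m,n)\ge n$. The upper bound is Theorem
\ref{main} with $t=2$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{sts}.} (i) Give each pair $xy\in X\times Y$ the color of
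the block containing it. Partition the pairs according to this color and the third point
of the block. This yields at most $2v$ monochromatic matchings. Since
$|X||Y|>5(2v)^{3/2}$, Proposition \ref{lower} shows that one of them is not induced in its
color. So there are blocks $xyz$, $x'y'z$ and $xy'z'$ of one color, with distinct
$x,x'\in X$ and distinct $y,y'\in Y$. The point $z$ differs from $x,x',y,y'$, so these blocks
are distinct and meet pairwise in the points $z$, $x$ and $y'$. They form a triangle
between $X$ and $Y$.

(ii) Let $n=\lceil v^{1-1/(2t)-\eps}\rceil$. By Theorem \ref{main} we have
$N_t(n,n)\le n^{2t/(2t-1)+o(1)}=o(v)$. Adding one new point for each label, we get a
$t$-colored $3$-partite linear triple system on $o(v)$ points. It covers $X\times Y$, where
$|X|=|Y|=n$, and it has no monochromatic triangle. Bryant and Horsley \cite{BH} proved that
every linear triple system on $u$ points is contained in an STS$(v)$ for each $v\ge2u+1$ with
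$v\equiv1,3\pmod6$. Take such an extension and color the new blocks arbitrarily. No new block
meets both $X$ and $Y$, because all pairs in $X\times Y$ were already covered. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{pattern}.} Partition the edges according to label and
color into at most $N=tn^{1+\eps}$ monochromatic matchings. Let $A_0\times B_0$ be the whole of
$K_{n,n}$. For $i=1,\dots,K$, let $T_i$ be a largest intersection of one of these matchings with
$A_{i-1}\times B_{i-1}$, and let $A_i\times B_i$ be a window of $T_i$. The sizes $k_i=|T_i|$
satisfy $k_1\ge n^2/N$ and $k_{i+1}\ge k_i^2/(5N)$. Therefore
$$k_i\ge5N\Bigl(\frac{n^2}{5N^2}\Bigr)^{2^{i-1}}=\Omega\bigl(n^{1-(2^i-1)\eps}\bigr).$$
For large $n$, then, all $K$ steps can be made and every $k_i$ exceeds $|V(H)|$. The labeling is
proper, so the label of $T_i$ does not occur in $A_i\times B_i$. Hence the $T_i$ have distinct
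labels. By the pigeonhole principle, some $s$ of them, say $T_{i_1},\dots,T_{i_s}$ with
$i_1<\dots<i_s$, have the same color.

We now embed $H$ as in \cite{GS}, keeping its two vertex classes on fixed sides. Put
$H_p=M^p\cup\dots\cup M^s$. For $p=s,s-1,\dots,1$ we embed $H_p$ in
$A_{i_p-1}\cup B_{i_p-1}$, sending $M^p$ into $T_{i_p}$. At step $p$ the forest $H_{p+1}$, which
is empty if $p=s$, already lies in $A_{i_p}\cup B_{i_p}$. Each edge of $M^p$ has at most one
endpoint in $H_{p+1}$. If it has one, we use the edge of $T_{i_p}$ at that vertex. The other
endpoints of these edges are distinct and lie outside $A_{i_p}\cup B_{i_p}$, so they are new.
The remaining edges of $M^p$ are sent to edges of $T_{i_p}$ that avoid all vertices used so
far, which is possible since $k_{i_p}>|V(H)|$. At $p=1$ we have a monochromatic copy of $H$.
\qed

\end{document}
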